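# Which abelian groups admit a minimal group topology?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give, in ZFC, algebraic necessary and sufficient conditions for an arbitrary abelian group to admit a minimal Hausdorff group topology. For torsion-free rank at least $\mathfrak c$, the answer is a condition on the $p$-ranks together with one cardinal inequality, unless the rank is a non-exponential Stoyanov cardinal. At those exceptional ranks we give a criterion in terms of homomorphisms into products of cyclic $p$-adic modules. We prove that the exceptional ranks are exactly those at which the property is not determined by the $L_{\infty,\omega_1}$-theory of the group, even with all cardinality quantifiers.

## 1. Introduction

All groups are abelian and all topologies are Hausdorff. A group topology is *minimal* if there is no strictly coarser group topology. Call a group *minimizable* if it admits a minimal group topology. We study the following problem ([2, Problem 4.1], [4, Problem 1.2]):

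> Describe the minimizable abelian groups.

The corresponding problem for compact topologies was solved by Hulanicki and Harrison (see [6, §47]). For pseudocompact topologies it was recently solved by Dikranjan, Dorantes-Aldama and Shakhmatov [3].

For minimal topologies, answers are known for free groups (Prodanov, Stoyanov), torsion groups (Dikranjan and Prodanov), and divisible groups (Dikranjan); see [2], [4] and [5]. Groups of rank less than $\mathfrak c$ were treated in [5] and by Schinkel [8]. Dikranjan, Giordano Bruno and Shakhmatov [4] sharpened Stoyanov's restriction on the cardinality of a minimal group. They record the problem as open even for torsion-free groups [4, Problem 8.4].

### Notation

We write $r(G)$ for the torsion-free rank, called simply the rank, and $t_p(G)$ for the $p$-primary component. Put $r_p(G)=\dim G[p]$ and $p^\omega G=\bigcap_n p^nG$. The $p$-adic integers are denoted by $\mathbb Z_p$.

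A cardinal is *exponential* if it equals $2^\sigma$ with $\sigma$ infinite. All our criteria include the condition

**(P)** every $r_p(G)$ is finite or exponential.

When $r(G)\ge\mathfrak c$, call a set or cardinal *small* if its size is at most some exponential cardinal $\mu\le r(G)$. Put
$$\Pi=\Pi(G)=\{p: r_p(G)>r(G)\}.$$

Call $\kappa$ *exceptional* if $\kappa>\mathfrak c$, $\kappa$ is not exponential, and $\log\kappa=\min\{\sigma:\kappa\le 2^\sigma\}$ has countable cofinality. These are the non-exponential Stoyanov cardinals above $\mathfrak c$ [4, Proposition 3.5]. They are all at least $\mathfrak c^{+\omega}$. Under GCH they are the uncountable cardinals of countable cofinality.

### Results

**Theorem A.** *Suppose $r(G)\ge\mathfrak c$ is not exceptional. Then $G$ is minimizable if and only if (P) holds and there are integers $n_p\ge0$ $(p\in\Pi)$ and an infinite cardinal $\sigma$ such that*
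$$\Big|\bigcap_{p\in\Pi}p^{n_p}G\Big|\le 2^\sigma\le r(G).$$
*An empty intersection means $G$.*

The next theorem has no exceptions. A *standard group* is a product $L=\prod_pL_p$ in which each $L_p$ is a product of cyclic $\mathbb Z_p$-modules, that is, of groups $\mathbb Z(p^n)$ and $\mathbb Z_p$. A homomorphism $\varphi:G\to L$ is *full* if, for every $p$,

- $\varphi(G[p])=L[p]$, and
- $\varphi(G)$ meets every nonzero $\mathbb Z_p$-submodule of $L_p$ nontrivially.

**Theorem B.** *Suppose $r(G)\ge\mathfrak c$. Then $G$ is minimizable if and only if (P) holds and $G$ has a full homomorphism with small kernel into a standard group.*

At exceptional ranks this reduces to cardinal invariants when $G$ has enough cyclic summands.

**Theorem C.** *Suppose $\kappa=r(G)$ is exceptional and is the supremum of the exponential cardinals below it. Suppose $G$ has a direct summand $S$ which is a direct sum of cyclic groups, with $r(S)=\kappa$ and with $r_p(S)=r_p(G)$ whenever $r_p(G)$ is infinite. Then $G$ is minimizable if and only if (P) holds and there are integers $n_p\ge 0$ $(p\in\Pi)$ such that*
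$$N_m=\bigcap_{p>m}p^\omega G\ \cap\ \bigcap_{p\in\Pi}p^{n_p}G$$
*has cardinality less than $\kappa$ for every $m\ge1$.*

Under the Singular Cardinal Hypothesis (SCH), every exceptional cardinal satisfies the supremum assumption.

The remaining range is covered by the next theorem.

**Theorem D.** *Suppose $r(G)<\mathfrak c$. Then $G$ is minimizable if and only if (P) and the following two conditions hold.*

1. *Each $t_p(G)$ is the direct sum of a bounded group and $\mathbb Z(p^\infty)^{d_p}$, and $\sup_p d_p$ is finite.*
2. *Put $d=\max(1,\sup_pd_p)$ and $\pi=\{p:r_p(G)<d\}$. At least one of the following holds:*
   - *(a) $G$ is reduced;*
   - *(b) $r_p(G)=d-1$ for all $p\in\pi$, and $G$ has a free subgroup $F$ of rank $|\pi|$ such that for every prime $p$ there is $n$ with $r_p(F+p^nG)\le d$.*

At exceptional ranks, our general criterion quantifies over homomorphisms and is not a list of invariants. Our last theorem shows that this limitation is inherent.

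Let $\mathcal L$ be the logic built from group equations by negation, arbitrary set-sized conjunctions, quantification over countable sequences of elements, and the Magidor–Malitz quantifiers $Q_\nu$ for all cardinals $\nu$. Here $Q_\nu xy\,\psi(x,y)$ says that there is a set of $\nu$ elements, any two distinct members of which satisfy $\psi$.

This logic determines the cardinality of every quotient of definable subgroups. In particular, $\mathcal L$-equivalent groups have the same ranks and Ulm–Kaplansky invariants.

**Theorem E.** *For a cardinal $\kappa$ the following are equivalent.*

1. *$\kappa$ is not exceptional.*
2. *Among groups of rank $\kappa$, minimizability is invariant under $\mathcal L$-equivalence.*

*For exceptional $\kappa$ there are $\mathcal L$-equivalent torsion-free groups of rank $\kappa$, each isomorphic to a pure subgroup of the other, exactly one of which is minimizable.*

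To my knowledge Theorems A, B, C and E are new. I have not been able to consult the thesis [8], and I claim no priority for the range covered by Theorem D. Its proof is included to complete the description, and because Theorem E uses it.

## 2. Preliminaries

### Cardinals

Every exponential cardinal $\mu$ satisfies $\mu^\omega=\mu$ and has uncountable cofinality.

**Lemma 1.** *Let smallness refer to the rank $\kappa\ge\mathfrak c$.*

*(a) If $\kappa$ is not exceptional, a countable product of small sets is small.*

*(b) Let $\kappa$ be exceptional, and let $\sigma_n<\log\kappa$ be infinite cardinals increasing to $\log\kappa$. Put $\theta_n=2^{\sigma_n}$. Then $\theta_n<\kappa$, the product of any infinitely many $\theta_n$ exceeds $\kappa$, and each small cardinal is less than $\theta_n$ for all large $n$.*

*Proof.* (a) This is clear for exponential $\kappa$. Otherwise $\operatorname{cf}(\log\kappa)>\omega$. If $2^{\tau_n}\le\kappa$ for all $n$, then each $\tau_n<\log\kappa$. So $\tau=\sup\tau_n<\log\kappa$, and $\prod 2^{\tau_n}\le2^\tau<\kappa$.

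(b) Any such product equals $2^{\log\kappa}>\kappa$. If an exponential $\mu\le\kappa$ bounded all the $\theta_n$, their product would be at most $\mu^\omega=\mu$. ∎

In (b), the cardinal $\lambda=\sup\theta_n$ exceeds $\mathfrak c$, has countable cofinality, and satisfies $\lambda\le\kappa<\lambda^\omega$. Hence SCH gives $\kappa=\lambda$, as asserted after Theorem C.

### Algebra

We use the following standard facts [6, 7].

**(F1)** $|H|\le\omega+r(H)+\sup_pr_p(H)$. Consequently, if $H,F\le G$, the quotient $G/F$ is torsion, and a set $N$ contains $H\cap F$ and every $H[p]$, then $|H|\le|N|+\omega$.

**(F2)** The direct sum $\mathbb Z(p^n)^{(\rho)}$ is an injective $\mathbb Z/p^n$-module. If $\rho$ is finite or exponential, it is isomorphic to a product of copies of $\mathbb Z(p^n)$.

**(F3)** A torsion-free $p$-adically complete module $M$ is the completion of the free $\mathbb Z_p$-module on any lift of a basis of $M/pM$. We call such a lift a *basis* of $M$. Every element has countable support. For infinite $\sigma$, a basis of $\mathbb Z_p^\sigma$ has cardinality $2^\sigma$.

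**(F4)** A torsion-free $\mathbb Z_p$-module of finite rank is isomorphic to $\mathbb Z_p^a\oplus\mathbb Q_p^b$.

**(F5)** An additive map from a $\mathbb Z_p$-module to a $\mathbb Z_p$-module $M$ with $p^\omega M=0$ is $\mathbb Z_p$-linear. Every abelian pro-$p$ group is abstractly isomorphic to a product of cyclic $\mathbb Z_p$-modules [6, §47].

### Compact groups

A subgroup of a compact group is *essential* if it meets every nonzero closed subgroup nontrivially. Minimal abelian groups are precompact, by the Prodanov–Stoyanov theorem [5, Theorem 2.7.7]. A dense subgroup of a compact abelian group is minimal exactly when it is essential [5, Theorem 2.5.1]. An essential subgroup is also essential in its closure. Therefore:

> $G$ is minimizable if and only if it embeds as an essential subgroup of a compact abelian group.

Let $K$ be compact with dual $X$, and put
$$T_p(K)=\operatorname{Hom}(X,\mathbb Z(p^\infty))\subseteq K,\qquad V_p(K)=\mathbb Q\otimes T_p(K).$$
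Then $T_p(K)$ is a $\mathbb Z_p$-module containing $t_p(K)$, and $V_p(K)$ is a $\mathbb Q_p$-vector space. The sum of the $T_p(K)$ is direct. The functor $T_p$ is exact, because $\mathbb Z(p^\infty)$ is injective. For profinite $K$, the group $T_p(K)$ is the pro-$p$ component.

For $x\in T_p(K)$ the subgroup $\mathbb Z_px$ is closed. Every nonzero compact $N$ has $T_p(N)\neq0$ for some $p$. Hence $G\le K$ is essential if and only if, for every $p$,
$$K[p]\subseteq G\quad\text{and}\quad G\cap\mathbb Z_px\ne0\ \text{ for all }x\in T_p(K)\text{ of infinite order.}\tag{1}$$

Suppose $C$ is compact and connected, and its dual $X$ has finite rank $e=\dim C$. By (F4), $X\otimes\mathbb Z_p\cong\mathbb Z_p^a\oplus\mathbb Q_p^b$ with $a+b=e$. Thus $T_p(C)\cong\mathbb Z(p^\infty)^a\oplus\mathbb Q_p^b$, and
$$r_p(C)+\dim V_p(C)=e.\tag{2}$$

The counting argument in the next lemma goes back to Prodanov and Stoyanov.

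**Lemma 2.** *Let $G$ be essential in a compact group $K$. Let $C$ be the identity component of $K$, and write $L=K/C=\prod_pL_p$ with $L_p$ pro-$p$.*

*(a) $G$ satisfies (P), and the natural map $G\to L$ is full.*

*(b) If $r(G)\ge\mathfrak c$, then $C$ is small, and for every $p$ some $p^nL_p$ is small.*

*(c) If $r(G)<\mathfrak c$, then $C$ is finite-dimensional. Moreover, for every $p$ we have $\dim V_p(C)\le1$, and some $p^nL_p$ is torsion-free.*

*Proof.* (a) The group $G[p]=K[p]$ is a power of $\mathbb Z(p)$, which gives (P). By (F5), $L$ is standard. Since $C$ is divisible, $K[p]$ maps onto $L[p]$. An element $l\in L_p$ of infinite order lifts to some $x\in T_p(K)$. By (1), $ax\in G$ for some nonzero $a\in\mathbb Z_p$, and its image $al$ is nonzero.

(b), (c) The image of $G\cap T_p(K)$ in $V_p(K)$ is a torsion-free group of rank at most $r(G)$ which meets every line nontrivially. If $\dim V_p(K)\ge2$, there are $|V_p(K)|\ge\mathfrak c$ lines. Thus
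$$\dim V_p(K)\ge2\ \Longrightarrow\ \mathfrak c\le|V_p(K)|\le r(G).\tag{3}$$

If the dual of $C$ has finite rank, then $|C|\le\mathfrak c$. If it has infinite rank $\tau$, then $|C|=2^\tau$. In that case $T_p(C)$ maps onto $\mathbb Z(p^\infty)^\tau$, which has rank $2^\tau$, so (3) gives $|C|\le r(G)$.

Let $Y$ be the dual of $L_p$, so that $p^nY$ is isomorphic to the dual of $p^nL_p$. Put $\tau=\min_nr_p(p^nY)$. If $\tau$ is finite, then for large $n$ we have $p^nY\cong\mathbb Z(p^\infty)^\tau$ and $p^nL_p\cong\mathbb Z_p^\tau$.

If $\tau$ is infinite, then $|p^nL_p|=2^\tau$ for large $n$. By a recursion of length $\tau$, choose independent elements $y_{\alpha,k}\in(p^kY)[p]$ for $\alpha<\tau$ and $k<\omega$. Dividing $y_{\alpha,k}$ by $p^k$, we obtain a subgroup $\bigoplus_k\mathbb Z(p^{k+1})^{(\tau)}$ of $Y$. It maps onto $\mathbb Z(p^\infty)^{(\tau)}$, and this map extends to $Y$. So $L_p$ contains $\mathbb Z_p^\tau$, and (3) gives $2^\tau\le r(G)$.

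This proves (b). If $r(G)<\mathfrak c$, neither infinite case can occur, and (3) gives the rest of (c). ∎

**Lemma 3.** *Let $\varphi:G\to L$ be full with kernel $H$. Suppose $H$ is an essential subgroup of a compact connected group $C$. If $C/H$ is torsion, or if every $L_p$ is bounded, then $G$ is minimizable.*

*Proof.* Give $L$ its compact product topology. Choose a free $F\le G$ with $F\cap H=0$ and $G/(H\oplus F)$ torsion. Since $C$ is divisible, there is $\psi:G\to C$ which is the identity on $H$ and zero on $F$. Identify $G$ with its image under the injection $(\psi,\varphi):G\to C\times L$. Then $G\supseteq H\times\varphi(F)$.

We check (1). Since $C[p]\subseteq H$ and $\varphi(G[p])=L[p]$, we have $(C\times L)[p]\subseteq G$. Now let $(c,l)\in T_p(C)\times L_p$ have infinite order. It suffices to find a nonzero $a\in\mathbb Z_p$ with $a(c,l)\in G$.

If $L_p$ is bounded, multiply by a power of $p$ to kill $l$, and then use that $H$ is essential. If $C/H$ is torsion, choose $a\ne0$ with $al\in\varphi(G)$. A positive integer multiple of $(ac,al)$ then lies in $H\times\varphi(F)$. ∎

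## 3. Proofs of Theorems A and B

**Proof of Theorem B.** Necessity is Lemma 2(a),(b).

Conversely, let $\varphi:G\to L$ be full, with $|\ker\varphi|\le\mu=2^\sigma\le r(G)$ and $\sigma$ infinite. We enlarge the kernel until its divisible hull carries a compact topology.

Choose $H_0\le G$ with
$$|H_0|=r(H_0)=\mu,\qquad r_p(H_0)=\min(\mu,r_p(G))\quad\text{for all }p.$$
Write $L$ as a countable product of modules $M$, each a power of a single $\mathbb Z(p^n)$ or $\mathbb Z_p$. Split each factor as $M=M'\oplus M''$ as follows.

- If $|M|\le\mu$, put $M'=M$ and $M''=0$.
- Otherwise $M$ has a basis of cardinality $|M|>\mu$, either as a free $\mathbb Z/p^n$-module or in the sense of (F3). The projection of $\varphi(H_0)$ is supported on at most $\mu$ basis elements. Splitting these off gives a summand $M'$ containing that projection, with $|M'|\le\mu$ and $M''\cong M$.

Thus $L=L'\times L''$, where $L''$ is standard, $\varphi(H_0)\subseteq L'$, and $|L'|\le\mu^\omega=\mu$. The composite $G\to L''$ is again full. Its kernel $H$ contains $H_0$ and has cardinality $\mu$. Hence $r(H)=\mu$, and $r_p(H)=\min(\mu,r_p(G))$ is finite or exponential.

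Choose $\tau_p\le\sigma$ with $\dim\mathbb Z(p)^{\tau_p}=r_p(H)$. Let $C$ be the compact dual of
$$\mathbb Q^{(\sigma)}\oplus\bigoplus_p\mathbb Z_{(p)}^{(\tau_p)},$$
where $\mathbb Z_{(p)}$ is the localization of $\mathbb Z$ at $p$. Then $C$ is connected and divisible, with $r(C)=\mu$ and $r_p(C)=r_p(H)$. So $C$ is isomorphic to the divisible hull of $H$. Under this identification $H$ is essential in $C$ and $C/H$ is torsion. Lemma 3 applies. ∎

**Lemma 4.** *Let $G$ be minimizable with $r(G)\ge\mathfrak c$. There are a full map $\varphi:G\to L$ with small kernel and integers $n_p\ge0$, with $n_p=0$ for $p\notin\Pi$, such that every $p^{n_p}L_p$ is small.*

*Proof.* Use Lemma 2. For $p\notin\Pi$, condition (P) shows that $G[p]$ is small. Hence $L_p[p]$ is small, and so is every $L_p[p^n]$. Since some $p^nL_p$ is small, $L_p$ is small. ∎

**Proof of Theorem A.** Suppose $G$ is minimizable. Then (P) holds. With the notation of Lemma 4, $\varphi$ maps $\bigcap_{p\in\Pi}p^{n_p}G$ into $\prod_pp^{n_p}L_p$. This product is small by Lemma 1(a), and the kernel is small. So the intersection is small.

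Conversely, assume (P) and that $N=\bigcap_{p\in\Pi}p^{n_p}G$ is small. We may assume $n_p\ge1$. Since $p$-groups are $q$-divisible for $q\ne p$,
$$G[p]\subseteq N\quad(p\notin\Pi),\qquad G[p]\cap p^{n_p}G\subseteq N\quad(p\in\Pi).\tag{4}$$
Fix a free $F\le G$ with $G/F$ torsion. For $p\notin\Pi$ put $L_p=0$.

For $p\in\Pi$ put $\rho=r_p(G)$ and $L_p=\mathbb Z(p^{n_p})^{(\rho)}$. Let $\bar F$ and $S$ be the images of $F$ and $G[p]$ in $G/p^{n_p}G$. Then $|\bar F|<\rho$, and $\dim S=\rho$ by (4). Write $S=(S\cap\bar F)\oplus S'$, so that $\bar F+S=\bar F\oplus S'$.

Embed $\bar F$ in $L_p$. Map $S'$ isomorphically onto a complement, in $L_p[p]$, of the image of $S\cap\bar F$; both spaces have dimension $\rho$. By (F2), the resulting homomorphism extends to $G/p^{n_p}G$. It is injective on $\bar F$, and it maps $S$ bijectively onto $L_p[p]$.

Together these maps give $\varphi:G\to L=\prod_pL_p$ with $\varphi(G[p])=L[p]$. The group $L$ is standard by (P) and (F2). Since each $L_p$ is bounded, $\varphi$ is full. Its kernel $H$ satisfies $H\cap F\subseteq N$ and, by (4), $H[p]\subseteq N$ for all $p$. So $H$ is small by (F1), and Theorem B applies. ∎

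The sufficiency proof works at every rank $\kappa\ge\mathfrak c$. For example, put $T=\bigoplus_p\mathbb Z(p)^{(2^\kappa)}$. Then $T\oplus\mathbb Z^{(\kappa)}$ is minimizable for every $\kappa\ge\mathfrak c$. In contrast, $T\oplus\mathbb Q^{(\kappa)}$ is minimizable exactly when $\kappa$ is exponential, since $\mathbb Q^{(\kappa)}$ lies in the kernel of every map to a standard group.

## 4. Proof of Theorem C

Here "small" means "of cardinality less than $\kappa$". Put $n_p=0$ for $p\notin\Pi$.

Necessity does not use the summand $S$. The map in Lemma 4 has small kernel and sends $N_m$ into the small group $\prod_{p\le m}p^{n_p}L_p$.

For sufficiency, let $P_\infty=\{p:r_p(G)\text{ is infinite}\}$. For $p\in P_\infty$, the cardinal $r_p(G)$ has uncountable cofinality by (P). So some $\mathbb Z(p^{k_p})$ occurs $r_p(G)$ times in $S$. With $T=\bigoplus_{p\in P_\infty}\mathbb Z(p^{k_p})^{(r_p(G))}$, we get
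$$G\cong G\oplus T\oplus\mathbb Z^{(\nu)}\qquad\text{for all }\nu\le\kappa.\tag{5}$$
We first construct a map with small kernel, and then use the extra summands to make it full.

Fix a free $F\le G$ with $G/F$ torsion. By Lemma 1(b), $\kappa$ has countable cofinality, so $F$ is an increasing union of small subgroups $F_m$. For each prime $p$ put $X_p=F_p+N_p$, which is small.

**Step 1.** *There are a small product $A_p$ of cyclic $\mathbb Z_p$-modules and a map $\alpha_p:G\to A_p$ such that:*

- *$X_p\cap\ker\alpha_p\subseteq p^\omega G$;*
- *if $p\notin P_\infty$, then $\alpha_p(G[p])=A_p[p]$;*
- *if $p\in P_\infty$, then $r_p(A_p)\le r_p(G)$ and $A_p[p]\subseteq p^{k_p}A_p$.*

Take a $p$-basic subgroup $\mathbb Z^{(I_0)}\oplus\bigoplus_{n\ge1}\mathbb Z(p^n)^{(I_n)}$ of $G$ [6, §32]. It has the same $p$-adic completion as $G$. Its natural inclusion into the following product therefore extends to a map
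$$G\longrightarrow\widehat{\mathbb Z_p^{(I_0)}}\times\prod_{n\ge1}\mathbb Z(p^n)^{(I_n)}$$
with kernel $p^\omega G$. Here the hat denotes $p$-adic completion.

Choose an exponential $\mu=2^\sigma$ with $|X_p|\le\mu<\kappa$. Project onto coordinate sets $J_n\subseteq I_n$, each of size at most $\mu$, which support the image of $X_p$. Embed the resulting torsion-free factor in $\mathbb Z_p^\sigma$, using (F3).

If $p\notin P_\infty$, the other factors form a finite group whose socle is covered by $G[p]$, and we keep them. If $p\in P_\infty$, embed $\mathbb Z(p^n)^{(J_n)}$ in $\mathbb Z(p^{n+k_p})^{(\rho)}$, where $\rho=\min(\mu,r_p(G))$. Since $\rho^\omega=\rho$, the product $A_p$ has the stated properties.

**Step 2: a small kernel.** For $p\in P_\infty$ let $B_p=\mathbb Z(p^{n_p+k_p})^{(r_p(G))}$. Otherwise let $B_p=0$. Choose $\beta_p:G\to B_p$ with kernel $p^{n_p}G$. For $p\notin\Pi$ this is the zero map. For $p\in\Pi$ it exists because $\dim G/pG\le r(G)+r_p(G)=r_p(G)$.

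Put $L_p=A_p\times B_p\times B_p$, and let $\varphi:G\to L=\prod_pL_p$ have components $(\alpha_p,\beta_p,0)$. Let $H=\ker\varphi$. Then $H\subseteq\bigcap_{p\in\Pi}p^{n_p}G$.

If $x\in H\cap F$, then $x\in X_p$ for all large $p$, so $x$ lies in some $N_m$. If $x\in H[q]$, then $x\in N_q$. In either case take the least $m\ge1$ with $x\in N_m$.

If $m>1$, then $m$ is a prime $p$ and $x\notin p^\omega G$. This is impossible, since $x\in N_p\subseteq X_p$ and $\alpha_p(x)=0$. Thus $x\in N_1$, and $H$ is small by (F1).

**Step 3: fullness.** For $p\in P_\infty$, the subspace $\varphi(G[p])$ has codimension exactly $r_p(G)$ in $L_p[p]$, and $L_p[p]\subseteq p^{k_p}L_p$. So we can embed $t_p(T)$ in $L_p$ with its socle complementary to $\varphi(G[p])$.

This extends $\varphi$ to $G'=G\oplus T$, with $\varphi(G'[p])=L[p]$ for every $p$. The new kernel has the same socle and rank as $H$, so it is small.

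Finally, choose a maximal subset of $\bigoplus_pA_p$ which is $\mathbb Z$-linearly independent modulo $\varphi(G')$. Its cardinality $\nu$ is at most $\kappa$. Extend $\varphi$ to $G'\oplus\mathbb Z^{(\nu)}$ by mapping a basis bijectively onto this subset. The kernel does not change, and every element of every $L_p$ now has a positive integer multiple in the image. So the extended map is full. Theorem B and (5) finish the proof. ∎

In particular, let $G$ be torsion-free of rank $\kappa$, with $\kappa$ as in Theorem C. Then $G\oplus\mathbb Z^{(\kappa)}$ is minimizable if and only if $|\bigcap_{p>m}p^\omega G|<\kappa$ for every $m$.

## 5. Proof of Theorem D

**Necessity.** Use the notation of Lemma 2, which gives (P), and put $e=\dim C$. For large $n$ the group $p^nL_p$ is torsion-free, so $p^nt_p(G)\subseteq C$. By (2), this subgroup has $p$-rank at most $e$. After increasing $n$ it is divisible. This proves condition 1, with $d_p\le e$.

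Suppose $G$ is not reduced. Since $L$ is reduced, $C\ne0$, and so $e\ge d$. If $\pi=\emptyset$, condition 2(b) holds with $F=0$. For $p\in\pi$, formula (2) and Lemma 2(c) give
$$d-1\ge r_p(G)\ge r_p(C)\ge e-1\ge d-1.$$
So if $\pi\ne\emptyset$, then $e=d$, and for $p\in\pi$ we have $r_p(G)=d-1$ and $V_p(C)\ne0$.

For each $p\in\pi$ choose $g_p\in G\cap T_p(C)$ of infinite order. These elements generate a free group $F\subseteq C$ of rank $|\pi|$. For any prime $p$ and large $n$, the group $(F+p^nG)[p]$ maps into $(p^nL)[p]=0$. It therefore lies in $C[p]$ and has dimension at most $d$. This proves 2(b).

For sufficiency we need one more lemma.

**Lemma 5.** *Let $d\ge1$ and let $\pi$ be a set of primes. Suppose $|\pi|\le r(H)\le\mathfrak c$, with $r_p(H)=d-1$ for $p\in\pi$ and $r_p(H)=d$ otherwise. Then $H$ embeds essentially in a compact connected group.*

*Proof.* Let $C$ be the dual of $\mathbb Z^{d-1}\oplus\mathbb Z[1/p:p\in\pi]$. Then $r(C)=\mathfrak c$ and $r_p(C)=r_p(H)$. By (2), $\dim V_p(C)$ is $1$ for $p\in\pi$ and $0$ otherwise.

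For $p\in\pi$ choose $c_p\in T_p(C)$ of infinite order. Extend these elements to a $\mathbb Z$-linearly independent set of cardinality $r(H)$. Map a maximal $\mathbb Z$-linearly independent subset of $H$ bijectively onto this set, and map each $H[p]$ isomorphically onto $C[p]$.

By divisibility this extends to a homomorphism $H\to C$, which is necessarily injective. Its image contains every $C[p]$ and every $c_p$, so it satisfies (1). ∎

**Sufficiency under 2(b).** For each $p$, choose $n\ge1$ as in 2(b). Choose a subspace $S_p$ of dimension $\min(d,r_p(G))$ with
$$(F+p^nG)[p]\subseteq S_p\subseteq G[p].$$
Then $G[p]/S_p$ embeds in $G/(F+p^nG+S_p)$, and its dimension $\rho$ is finite or exponential. Identify it with the socle of $L_p=\mathbb Z(p^n)^{(\rho)}$, and extend this identification to $G/(F+p^nG+S_p)$ by (F2).

We obtain a full map $G\to\prod_pL_p$. Its kernel $H$ contains $F$ and satisfies $H[p]=S_p$. Apply Lemmas 5 and 3.

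**Sufficiency under 2(a).** Each $t_p(G)$ is bounded and pure, so $G=t_p(G)\oplus G_p$ for some subgroup $G_p$. Embed $t_p(G)$ in a group $L_p=\mathbb Z(p^n)^{(r_p(G))}$ having the same socle. The projections give a full map $\varphi:G\to L$ with torsion-free kernel $H=\bigcap_pG_p$.

If $r(H)$ is infinite, apply Lemma 5 with $d=1$ and $\pi$ the set of all primes, and then Lemma 3. Assume from now on that $r(H)$ is finite.

We claim that $D=\bigcap_pp^\omega G_p$ is divisible. Let $x\in D$. Since $G_p$ has no $p$-torsion, $x=py$ for some $y\in p^\omega G_p$. For $q\ne p$, the quotient $G/q^nG_q$ is a $q$-group, so $y\in q^nG_q$ for all $n$. Thus $y\in D$, proving the claim. As $G$ is reduced, $D=0$.

Let $H_p$ consist of the elements of $H$ killed by all homomorphisms $G\to\mathbb Z_p$. Applying (F3) to the completion of $G_p$ gives $H_p\subseteq p^\omega G_p$. Hence $\bigcap_pH_p=0$.

Each $H/H_p$ is torsion-free and $r(H)$ is finite. So there is a finite set $J$ of primes with $H\cap\bigcap_{p\in J}H_p=0$. Take $J$ minimal. For $p\in J$ choose a nonzero $h_p\in H$ lying in $H_q$ for all $q\in J\setminus\{p\}$.

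The group $\operatorname{Hom}(G,\mathbb Z_p)$ is compact under pointwise convergence. For each of the countably many $h\in H\setminus H_p$, the homomorphisms killing $h$ form a closed subgroup of infinite index, which is nowhere dense. By Baire's theorem there is $\chi_p:G\to\mathbb Z_p$ with $H\cap\ker\chi_p=H_p$.

Now $(\varphi,(\chi_p)_{p\in J})$ embeds $G$ in $L\times\prod_{p\in J}\mathbb Z_p$. The image contains the socle, and $h_p$ maps to a nonzero element of the factor $\mathbb Z_p$. Since every $L_p$ is bounded, (1) holds. ∎

## 6. Proof of Theorem E

### Non-exceptional ranks

Two $\mathcal L$-equivalent groups have the same $p$-ranks. Each subgroup of the form $\bigcap_pp^{n_p}G$ is definable, so it has the same cardinality in both. Theorem A therefore settles the non-exceptional ranks $\kappa\ge\mathfrak c$.

The conditions of Theorem D are also preserved. Condition 1 says that some $p^nt_p(G)$ is divisible, of $p$-rank $d_p$. Reducedness says that there is no sequence with $x_1\ne0$ and $x_n=(n+1)x_{n+1}$ for all $n$. The existence of $F$ in 2(b) is expressed by quantifying over its at most countably many generators.

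### Two groups of exceptional rank

Let $\kappa$ be exceptional. Index the cardinals $\sigma_p$ and $\theta_p=2^{\sigma_p}$ of Lemma 1(b) by the primes. Put
$$U_p=\mathbb Z_p^{\sigma_p},\qquad M_p^0=U_p^{(\omega)},\qquad M_p^1=U_p^{(\theta_p)}.$$
By (F3), the completion of $M_p^1$ is isomorphic to $U_p$. So $M_p^1$ embeds purely in $U_p$, and $M_p^0$ and $M_p^1$ embed purely in each other.

Partition the primes into two infinite sets $P$ and $P'$. By Lemma 1(b), there is a pure subgroup $A$ of $\prod_{p\in P'}U_p$ of cardinality $\kappa$ containing $\bigoplus_{p\in P'}U_p$. It is $p$-divisible for every $p\in P$. Define
$$G_i=A\oplus\bigoplus_{p\in P}M_p^i\qquad(i=0,1).$$
These groups are torsion-free of rank $\kappa$, and each embeds purely in the other.

### $G_1$ is minimizable

For $p\in P$, embed $M_p^1$ in $U_p$. Choose a free $\mathbb Z_p$-submodule $E\le U_p$ with $E\cap M_p^1=0$ and $U_p/(M_p^1\oplus E)$ torsion. The $\mathbb Z_p$-rank of $E$ is at most $\theta_p$, and $M_p^1$ has a summand $\mathbb Z_p^{(\theta_p)}$. Hence $M_p^1\oplus E\cong M_p^1$.

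So $M_p^1$ also embeds in $U_p$ with torsion cokernel. These embeddings and the inclusion of $A$ make $G_1$ an essential subgroup of $\prod_pU_p$, by (1).

### $G_0$ is not minimizable

Suppose it is. Theorem B gives a full map $\varphi=(\varphi_q):G_0\to\prod_qL_q$ with small kernel. By Lemma 1(b), choose $p\in P$ with $\theta_p>|\ker\varphi|$.

By divisibility, $\varphi_q$ vanishes on $M_p^0$ for $q\ne p$, and $\varphi_p$ vanishes on $A$ and on every $M_q^0$ with $q\neq p$. By (F5), $\varphi_p$ is $\mathbb Z_p$-linear on $M_p^0$. Fullness therefore implies that $L_p/\varphi_p(M_p^0)$ is torsion.

Let $W_n$ be the sum of the first $n$ copies of $U_p$ in $M_p^0$. Give $L_p$ its complete $p$-adic metric. The closed subgroups
$$\{y\in L_p:\ p^ky\in\overline{\varphi_p(W_n)}\}\qquad(n,k<\omega)$$
cover $L_p$, so one of them is open by Baire's theorem. Thus, for some $m$ and $n$,
$$p^mL_p\subseteq\varphi_p(W_n)+p^{m+1}L_p.$$

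Given $y_0\in L_p$, choose recursively $w_j\in W_n$ and $y_{j+1}\in L_p$ with $p^my_j=\varphi_p(w_j)+p^{m+1}y_{j+1}$. Since $W_n$ is complete, $p^my_0=\varphi_p(\sum_jp^jw_j)$. Hence $p^mL_p\subseteq\varphi_p(W_n)$.

For every $x$ in the $(n+1)$-st copy of $U_p$, there is therefore $w\in W_n$ with $p^mx-w\in\ker\varphi$. This gives $\theta_p$ distinct elements of the kernel, a contradiction.

### $G_0$ and $G_1$ are $\mathcal L$-equivalent

We use Karp's back-and-forth method. Let $M$ be $M_p^0$ or $M_p^1$. Call a submodule $B\le M$ *detachable* if $M=B\oplus M'$ with $M'\cong M$. Let $R_p$ be the completion of $\mathbb Z_p^{(\omega)}$.

**(i)** *Every countable subset of $M$ lies in a detachable submodule isomorphic to $R_p^{(\omega)}$.*

Choose a countably infinite family of the summands $U_p$ supporting the subset. In each, split off countably infinitely many basis elements supporting its projection. By (F3), this decomposes that summand as $R_p\oplus U_p$.

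**(ii)** *Every finite subset of $M$ lies in a finitely generated pure submodule, and every such submodule is detachable.*

The first assertion follows from (F4), since $M$ is reduced. A finitely generated pure submodule lies in some $U_p^n$. Its basis is independent modulo $p$, so it extends to a basis of $U_p^n$. By (F3), the submodule has a complement in $U_p^n$ isomorphic to $U_p^n$.

Let $\mathcal I$ be the family of maps
$$f=\mathrm{id}_A\oplus\bigoplus_{p\in P}f_p,$$
where $f_p$ is an isomorphism from a detachable submodule of $M_p^0$ onto a detachable submodule of $M_p^1$. This family contains $\mathrm{id}_A$. It has the following two properties, and so does the family of inverse maps.

**(I)** Every $f\in\mathcal I$ extends to a member of $\mathcal I$ whose domain contains any prescribed countable subset of $G_0$.

This follows by applying (i) to the complements on both sides.

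**(II)** Every $f\in\mathcal I$ extends to an embedding $j:G_0\to G_1$ such that, for any $x,y\in G_0$, some member of $\mathcal I$ extends $f$ and agrees with $j$ at $x$ and $y$.

To construct $j$, embed the complement of the domain of each $f_p$ purely in the complement of its range. Given $x$ and $y$, take finitely generated pure submodules of the former complements containing the corresponding components of $x$ and $y$. By (ii), these submodules and their images are detachable. So the restriction of $j$ to their sum with the domain of $f$ belongs to $\mathcal I$.

We now show, by induction on a formula $\psi$ of $\mathcal L$, that
$$G_0\models\psi(\bar a)\iff G_1\models\psi(f\bar a)$$
for every $f\in\mathcal I$ and all parameters $\bar a$ in its domain.

Equations, negations and conjunctions are immediate. Countable quantification is handled by (I). For $Q_\nu$, suppose $X\subseteq G_0$ witnesses $Q_\nu xy\,\psi(x,y,\bar a)$. By (II) and the induction hypothesis, $j(X)$ witnesses $Q_\nu xy\,\psi(x,y,f\bar a)$ in $G_1$. The reverse implication is symmetric.

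Thus $G_0$ and $G_1$ satisfy the same sentences of $\mathcal L$, while only $G_1$ is minimizable. ∎
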